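\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{On the Sum-Capacity and the Capacity Region of Degraded Gaussian Multiaccess Relay Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $K$-user degraded Gaussian multiaccess relay channel (MARC) is studied for arbitrary powers. Decode-and-forward (DF) is shown to achieve the sum-capacity of every such channel, which removes the \emph{active class} hypothesis of Sankar, Mandayam, and Poor. It is then shown that this optimality does not extend to the capacity region. For $K\ge2$, the cutset bound is proved to be tight if and only if the link from the sources to the relay is the bottleneck. Superposing linear relaying on DF is shown to enlarge the DF region at every signal-to-noise ratio (SNR), provided that the bottleneck condition still fails when the weakest source is removed. A lattice version of this strategy enlarges the DF region at high SNR for all powers outside the bottleneck class.
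\end{abstract}

\section{Introduction}

In a multiaccess relay channel (MARC), $K$ sources send independent messages to one destination and share the help of one relay \cite{KvW}. The decode-and-forward (DF) strategy of Cover and El Gamal \cite{CEG} was extended to this network in \cite{KGG,SKM}. With one source, DF meets the cutset bound on every physically degraded channel \cite{CEG}. With several sources the two bounds have different forms, and it is natural to ask whether either of them is still the capacity region.

The closest earlier work is that of Sankar, Mandayam, and Poor \cite{SMP} on the degraded Gaussian MARC. They showed that DF achieves the capacity region when the link from the sources to the relay is the bottleneck. For the other channels they found an upper bound on the sum-rate. They proved that DF attains it on an \emph{active} class, which is defined through an intersection of two polymatroids and contains the channels with equal source powers. They suggested that every channel might be active, and left this open.

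We show that every channel is active, so that DF always achieves the sum-capacity. The proof is short: one power allocation makes the two polymatroids identical. Most of the paper concerns the stronger question of the whole capacity region, where the answer is negative for both bounds.

For the outer bound, we prove that with $K\ge2$ the cutset region is strictly larger than the capacity region for every channel outside the bottleneck class. The cutset bound was known to be loose for single-source Gaussian relay channels that are not physically degraded \cite{WO,EGN}. For degraded discrete memoryless MARCs it is asserted in \cite[Sec.~IV-C]{OSH} to be tight; our result rules out the Gaussian counterpart of that assertion. The proof shows that a sum-rate optimal relay forwards essentially no noise, and then extracts constraints that the cutset bound misses. It uses Talagrand's inequality \cite{Tal} with continuity of entropy, in the spirit of Polyanskiy and Wu \cite{PW}, and a variant of Costa's concavity of entropy power \cite{Costa} derived from the Hessian formula of Payar\'o and Palomar \cite{PP}.

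For the inner bound, we prove that DF can be beaten although the channel is degraded. Relay power spent on a codeword of source $2$ does nothing for source $1$. If the relay instead forwards an observation that predicts the next symbol of source $2$, that source keeps its coherent gain, and the signal of source $1$ is carried along. The two-symbol linear relay that we use comes from El Gamal, Mohseni, and Zahedi \cite{EMZ}. At high SNR we remove the forwarded noise by decoding a sum of lattice points, as in compute-and-forward \cite{NG}; see \cite{EZV} for that technique on a half-duplex MARC.

Section \ref{sec:model} gives the model. Section \ref{sec:outer} treats the outer bounds, and Section \ref{sec:df} treats DF and its improvement. Section \ref{sec:end} lists what remains open. The longer proofs are in the appendices.

\section{Channel Model and Preliminaries}\label{sec:model}

Source $k\in\cK=\{1,\dots,K\}$ maps a uniform message $W_k$ to $n$ channel inputs, and the messages are independent. In each channel use the relay and the destination receive
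\begin{equation}
Y_r=\sum_{k\in\cK}X_k+Z_r,\qquad Y_d=Y_r+X_r+Z_\Delta .
\end{equation}
The noises are independent, white and Gaussian, with variances $N_r>0$ and $N_\Delta$. We put $Z_d=Z_r+Z_\Delta$ and $N_d=N_r+N_\Delta$. The relay input $X_{r,i}$ is a function of $Y_r^{i-1}$. The inputs satisfy $\frac1n\sum_iE X_{k,i}^2\le P_k$ for $k\in\cK\cup\{r\}$, with all $P_k>0$. We take them to have zero mean, since the receivers can add back any deterministic signal. The capacity region, under the average error criterion, is denoted by $\cC$.

\begin{remark}
In \cite{SMP} the bound $EX_{k,i}^2\le P_k$ is imposed for each $i$. This gives the same region. Take a code whose length $n$ is a power of two, and run it repeatedly on $n$ interleaved lanes, with lane $l$ starting $l$ slots late. In each slot every transmitter multiplies its $n$ inputs by a normalized Hadamard matrix, and the receivers undo the rotation. The lanes are independent, so each transmitted symbol has power at most $P_k$. An outer code on each lane makes the error probability small.
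\end{remark}

Logarithms are natural and $C(x)=\frac12\log(1+x)$. For numbers indexed by sources, a set subscript denotes a sum, as in $R_\cS=\sum_{k\in\cS}R_k$. For random variables it denotes a collection. We use the convention $0/0=0$ and write
\[
P=P_\cK,\qquad P_{\min}=\min_{k\in\cK}P_k,\qquad \mu=N_\Delta/N_r .
\]
The \emph{bottleneck class} consists of the channels with $P/N_r\le(P+P_r)/N_d$, that is, $P_r\ge\mu P$. In this class put $a^*=0$. Outside it, let $a^*\in(0,P)$ be the root of $\mu(P-a)=(\sqrt a+\sqrt{P_r})^2$, namely
\begin{equation}
\sqrt{a^*}=\frac{\sqrt{\mu\left((1+\mu)P-P_r\right)}-\sqrt{P_r}}{1+\mu}.
\end{equation}
Define $\sigma^*=P-a^*$, $c^*=\sqrt{a^*P_r}$ and $C^*=C(\sigma^*/N_r)$. Outside the bottleneck class,
\begin{equation}\label{eq:balance}
\frac{\sigma^*}{N_r}=\frac{P+P_r+2c^*}{N_d}.
\end{equation}

The following lemma reduces our statements about regions to two users.

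\begin{lemma}\label{lem:merge}
Let $\emptyset\ne\cA\subsetneq\cK$. The image of $\cC$ under $R\mapsto(R_\cA,R_{\cA^c})$ is the capacity region of the two-user channel with source powers $P_\cA$ and $P_{\cA^c}$.
\end{lemma}
\begin{IEEEproof}
Adding the inputs within each group turns a $K$-user code into a two-user code. Conversely, let each pair $k\in\cA$, $l\in\cA^c$ use a two-user code for a fraction $P_kP_l/(P_\cA P_{\cA^c})$ of the time.
\end{IEEEproof}

\section{Outer Bounds}\label{sec:outer}

We first recall the cutset bound. For $c_k\ge0$ with $\sum_kc_k^2/P_k\le P_r$, put $p_\cS=P_r-\sum_{k\notin\cS}c_k^2/P_k$ and consider the constraints
\begin{equation}\label{eq:cut}
R_\cS\le\min\left\{C\left(\frac{P_\cS-c_\cS^2/p_\cS}{N_r}\right),\;
C\left(\frac{P_\cS+p_\cS+2c_\cS}{N_d}\right)\right\},\qquad\cS\subseteq\cK .
\end{equation}
Here $c_k$ stands for $E[X_kX_r]$. The cutset region $\cR_{OB}$ is the union of these sets, enlarged by time-sharing among the choices of $(c_k)$.

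\begin{proposition}[\cite{SMP}]\label{prop:smp}
We have $\cC\subseteq\cR_{OB}$, and $R_\cK\le C^*$ on $\cC$. In the bottleneck class, $\cC$, $\cR_{OB}$ and the DF region all equal $\{R:R_\cS\le C(P_\cS/N_r)\text{ for all }\cS\}$.
\end{proposition}

The next two theorems give further constraints on the pairs that attain $C^*$. They are proved in Appendices \ref{app:face} and \ref{app:corner}.

\begin{theorem}\label{th:face}
Let $K=2$ and $P_r<\mu P$, and let $(R_1,R_2)\in\cC$ satisfy $R_1+R_2=C^*$. Then there are real $c_1,c_2$ and nonnegative $b_1,b_2$, with $c_1+c_2=c^*$, $b_1+b_2\le P_r$ and $c_k^2\le P_kb_k$, such that for $\{k,l\}=\{1,2\}$,
\begin{equation}\label{eq:face}
R_k\le\min\left\{C\left(\frac{P_k-c_k^2/b_k}{N_r}\right),\;
C\left(\frac{P_k+P_r-b_l+2c_k}{N_d}\right)\right\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{th:corner}
Under the hypotheses of Theorem \ref{th:face}, $R_1<C(P_1/N_r)$.
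\end{theorem}

\begin{remark}
The cutset bound charges only $c_l^2/P_l$ of the relay power to source $l$. In \eqref{eq:face} the charge is $b_l$, which is strictly larger whenever $c_l\ne0$ and $R_l>0$.
\end{remark}

\begin{theorem}\label{th:cut}
For $K\ge2$, we have $\cC=\cR_{OB}$ if and only if $P_r\ge\mu P$. If $P_r<\mu P$, then $\cR_{OB}$ contains a tuple with sum-rate $C^*$ that is not achievable.
\end{theorem}
\begin{IEEEproof}
By Proposition \ref{prop:smp} we may assume that $P_r<\mu P$. First let $K=2$. Among the achievable pairs with sum $C^*$, take the one with the largest $R_1$. Theorem \ref{th:sum} below, whose proof is independent of this one, shows that it exists and that
\begin{equation}\label{eq:low}
R_1\ge C\left(\frac{\sigma^*P_1}{PN_r}\right)>C\left(\frac{P_1}{N_d}\right).
\end{equation}
Let $c_k,b_k$ be given by Theorem \ref{th:face}.

We have $R_2>0$. Indeed, \eqref{eq:face} bounds $R_1$ by the value of $C^*$ for total power $P_1$, and $C^*$ increases strictly with the total power. We also have $c_2>0$. Otherwise $c_1\ge c^*$, so that $P_1-c_1^2/b_1\le P_1-a^*<\sigma^*P_1/P$, contrary to \eqref{eq:low}. The first bound on $R_2$ in \eqref{eq:face} now gives $b_2>c_2^2/P_2$. Hence
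\[
p_{\{1\}}>P_r-b_2\ge b_1,\qquad p_{\{2\}}\ge P_r-b_1\ge b_2 .
\]

Suppose that $c_1\ge0$. Then $(R_1,R_2)$ satisfies \eqref{eq:cut}, and both constraints for $\cS=\{1\}$ are strict. For the first of them, this follows from $p_{\{1\}}>b_1$ if $c_1>0$, and from Theorem \ref{th:corner} if $c_1=0$.

If $c_1<0$, use the correlations $(0,c^*)$ instead, noting that $c^*<c_2$. The bounds for $\cS=\{1\}$, and the first bound for $\cS=\{2\}$, are at least those in \eqref{eq:face}, and the former remain strict. The second bound for $\cS=\{2\}$ holds by \eqref{eq:low}, because $C(P_1/N_d)+C((P_2+P_r+2c^*)/N_d)\ge C^*$.

In both cases $(R_1+\epsilon,R_2-\epsilon)$ satisfies \eqref{eq:cut} for small $\epsilon>0$. By the choice of $R_1$, it is not achievable.

For general $K$, split the sources into two groups and take this pair for the merged channel. Divide the rate and the correlation of each group among its members in proportion to their powers. If $\cS$ holds fractions $x$ and $y$ of the two group powers, then $R_\cS$ is linear in $(x,y)$ and both bounds in \eqref{eq:cut} are concave in $(x,y)$. The inequalities hold at the four corners of $[0,1]^2$, and hence throughout. The resulting tuple lies in $\cR_{OB}$, and by Lemma \ref{lem:merge} it is not in $\cC$.
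\end{IEEEproof}

\section{Decode-and-Forward}\label{sec:df}

\begin{proposition}[\cite{KGG,SKM}]\label{prop:df}
Consider a memoryless MARC and a distribution $\prod_kp(v_k,x_k)\,p(x_r|v_\cK)$ that meets the power constraints. A tuple is achievable if, for all nonempty $\cS\subseteq\cK$,
\[
R_\cS<\min\left\{I(X_\cS;Y_r|X_{\cS^c},V_\cK,X_r),\;I(X_\cS,X_r;Y_d|X_{\cS^c},V_{\cS^c})\right\}.
\]
\end{proposition}

Gaussian inputs give the region $\cR_{DF}$ of \cite{SMP}. It is the union, over $0\le a_k\le P_k$ and $b_k\ge0$ with $b_\cK\le P_r$, of the sets defined by
\begin{equation}\label{eq:df}
R_\cS\le\min\left\{C\left(\frac{P_\cS-a_\cS}{N_r}\right),\;
C\left(\frac{P_\cS+P_r-b_{\cS^c}+2\sum_{k\in\cS}\sqrt{a_kb_k}}{N_d}\right)\right\}.
\end{equation}

\begin{remark}
Other inputs, with or without a time-sharing variable $U$, give nothing more. Let $a_k$ and $b_k$ be the second moments of $E[X_k|V_k,U]-E[X_k|U]$ and $E[X_r|V_k,U]-E[X_r|U]$. The latter variables are orthogonal for distinct $k$, so $b_\cK\le P_r$. The Cauchy--Schwarz inequality and the maximum entropy bound then yield \eqref{eq:df}.
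\end{remark}

\begin{theorem}\label{th:sum}
The sum-capacity of every degraded Gaussian MARC is $C^*$, and DF achieves it. More precisely, $\cR_{DF}$ contains the polymatroid
\begin{equation}\label{eq:poly}
R_\cS\le C\left(\frac{P_\cS}{P}\cdot\frac{\sigma^*}{N_r}\right),\qquad\cS\subseteq\cK .
\end{equation}
\end{theorem}
\begin{IEEEproof}
The converse and the bottleneck case are in Proposition \ref{prop:smp}. For $P_r<\mu P$, take $a_k=a^*P_k/P$ and $b_k=P_rP_k/P$. The two arguments of $C$ in \eqref{eq:df} become $P_\cS/P$ times the two sides of \eqref{eq:balance}. Thus the regions at the relay and at the destination both equal \eqref{eq:poly}. By the concavity of $C$, this region contains the tuple $R_k=C^*P_k/P$.
\end{IEEEproof}

\begin{remark}
The intersection of two equal polymatroids is an active case in the terminology of \cite{SMP}. The inactive class of that paper is therefore empty.
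\end{remark}

We next show that DF does not achieve the capacity region in general.

\begin{theorem}\label{th:beat}
Let $K\ge2$ and $P_r<\mu P$.
\begin{enumerate}
\item[(a)] If $P_r\le\mu(P-P_{\min})$, then $\cR_{DF}\ne\cC$ for every $N_r>0$.
\item[(b)] For fixed powers and fixed $\mu$, there are $\delta,N_0>0$ such that, for all $N_r<N_0$, some tuple in $\cC$ is at $\ell_1$-distance at least $\delta$ from $\cR_{DF}$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Merge all sources except the weakest. By the Cauchy--Schwarz inequality, merging maps $\cR_{DF}$ into the two-user DF region. By Lemma \ref{lem:merge} we may thus assume that $K=2$, with $P_r\le\mu P_1$ in part (a).

\emph{Step 1: A boundary point of $\cR_{DF}$.} Write $\sigma_k=P_k-a_k$ and $d_k=P_k+b_k+2\sqrt{a_kb_k}$. For $\kappa_k>0$ define the base parameters
\[
b_k^0=\frac{\mu P_k}{\mu\kappa_k^2+(1+\kappa_k)^2},\qquad a_k^0=\kappa_k^2b_k^0 .
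\]
They satisfy $d_k^0=(1+\mu)\sigma_k^0$. As $\kappa_k$ grows, $b_k^0$ decreases from $\mu P_k$ to $0$. Hence we can choose $0<\kappa_1<\kappa_2$ with $b_1^0+b_2^0=P_r$. In part (a) we can take $\kappa_2$ arbitrarily large while $\kappa_1$ stays bounded. Define $R^0$ by
\[
R_1^0=C(\sigma_1^0/N_r),\qquad R_1^0+R_2^0=C\left((\sigma_1^0+\sigma_2^0)/N_r\right).
\]

Put $\omega_k=1/(1+\kappa_k)$ and $\nu_k=\omega_k/\kappa_k$. From $2\sqrt{a_kb_k}\le a_k/\kappa_k+\kappa_kb_k$ we obtain
\begin{equation}\label{eq:dual}
\nu_k\sigma_k+\omega_kd_k\le P_k/\kappa_k+b_k ,
\end{equation}
with equality at the base parameters. Consider a DF pair, and let $r_1=e^{2R_1}-1$ and $r_{12}=e^{2(R_1+R_2)}-1$. After raising $b_1$ to $P_r-b_2$, we have
\[
N_rr_1\le\sigma_1,\quad N_rr_{12}\le\sigma_1+\sigma_2,\quad N_dr_1\le d_1,\quad N_dr_{12}\le d_1+d_2 .
\]
Add these with the positive weights $\nu_1-\nu_2$, $\nu_2$, $\omega_1-\omega_2$, $\omega_2$, and apply \eqref{eq:dual}. This bounds a positive combination of $r_1$ and $r_{12}$ by $P_1/\kappa_1+P_2/\kappa_2+P_r$, with equality at $R^0$. Thus every DF pair has $R_1\le R_1^0$ or $R_1+R_2\le R_1^0+R_2^0$. It remains to achieve $(R_1^0+\delta,R_2^0)$ for some $\delta>0$.

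\emph{Step 2: DF with linear relaying.} Group the channel uses in pairs. We take $\sigma_k$ and $d_k$ as free parameters near their base values, and set
\begin{equation}\label{eq:cost}
a_k=P_k-\sigma_k,\qquad b_k=\left(\sqrt{d_k-\sigma_k}-\sqrt{P_k-\sigma_k}\right)^2 .
\end{equation}
Let $V_1,V_2,T_1,T_2$ be independent zero-mean Gaussian vectors in $\mathbb R^2$. The entries of $V_k$ have variance $1$ and covariance $\rho_k$. The entries of $T_k$ have variance $\sigma_k$, and covariance $0$ for $k=1$ and $gh$ for $k=2$. Here $g$ is small and $h$ is a constant chosen below. With superscripts denoting the entries, the inputs are
\begin{equation}\label{eq:scheme}
X_k=\sqrt{a_k}\,V_k+T_k,\qquad
X_r=\sum_k\sqrt{b_k}\,V_k+\Big(0,\;g\Big[Y_r^{(1)}-\sum_k\sqrt{a_k}\,V_k^{(1)}\Big]\Big).
\end{equation}
This defines a memoryless MARC on pairs, whose relay input is $(V_1,V_2)$, and we apply Proposition \ref{prop:df} to it. Put $t=g^2$ and
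\[
v_1=\sigma_1+N_r,\quad v_2=v_1+\sigma_2,\quad w_1=d_1+N_d,\quad w_2=w_1+d_2 .
\]
The mean relay power is $\mathcal P=b_1+b_2+tv_2/2$. We will have $\mathcal P<P_r$, so the relay can simply stop if its energy budget runs out, an event of vanishing probability.

The destination receives
\[
Y_d=\sum_k\sqrt{d_k-\sigma_k}\,V_k+T_1+T_2+Z_d+\big(0,\;g[T_1^{(1)}+T_2^{(1)}+Z_r^{(1)}]\big).
\]
Choose $\rho_1=-gv_1/(d_1-\sigma_1)$ and $\rho_2=-g(h+\sigma_2)/(d_2-\sigma_2)$. Then the covariance of $Y_d$ is $\mathrm{diag}(w_2,\,w_2+tv_2+2th)$, and its covariance given $(V_2,X_2)$ is $\mathrm{diag}(w_1,\,w_1+tv_1)$. Given all inputs, the determinant of its covariance is $N_d^2(1+tq)$, where $q=\mu/(1+\mu)^2$.

Let $j=1$ refer to $R_1$ and $j=2$ to $R_1+R_2$. The bounds per channel use are $\frac14\log(\Lambda_{r,j}/N_r^2)$ at the relay and $\frac14\log(\Lambda_{d,j}/N_d^2)$ at the destination, where
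\begin{equation}\label{eq:lam}
\begin{aligned}
\Lambda_{r,1}&=v_1^2, &\qquad \Lambda_{d,1}&=\frac{w_1(w_1+tv_1)}{1+tq},\\
\Lambda_{r,2}&=v_2^2-th^2, & \Lambda_{d,2}&=\frac{w_2(w_2+tv_2+2th)}{1+tq}.
\end{aligned}
\end{equation}
At $t=0$ and the base parameters, these bounds are met with equality by $R^0$. Both bounds on $R_2$ alone equal $C(\sigma_2^0/N_r)>R_2^0$ there, so they remain slack nearby.

\emph{Step 3: The relay saves power.} By the implicit function theorem, we can vary $\sigma_k$ and $d_k$ with $t$ so that the four quantities in \eqref{eq:lam} stay constant. Dots denote derivatives at $t=0$, where $w_j=(1+\mu)v_j$. With $\chi=(1+\mu)q$, we find
\[
\dot v_1=0,\quad 2\dot v_2=h^2/v_2,\quad 2\dot w_1=-(1-\chi)v_1,\quad 2\dot w_2=-(1-\chi)v_2-2h .
\]
By \eqref{eq:cost}, $\partial b_k/\partial\sigma_k=\nu_k$ and $\partial b_k/\partial d_k=\omega_k$ at the base parameters. Therefore
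\[
\dot{\mathcal P}=(\nu_1-\nu_2)\dot v_1+\nu_2\dot v_2+(\omega_1-\omega_2)\dot w_1+\omega_2\dot w_2+v_2/2 .
\]
Take $h=\kappa_2v_2$, evaluated at the base parameters. Since $\kappa_2\omega_2=1-\omega_2$, this gives
\begin{equation}\label{eq:der}
2\dot{\mathcal P}=\chi\,\omega_2v_2-(1-\chi)(\omega_1-\omega_2)v_1 .
\end{equation}
As $\chi=\mu/(1+\mu)$, the derivative is negative exactly when
\begin{equation}\label{eq:crit}
(\omega_1-\omega_2)v_1>\mu\,\omega_2v_2 .
\end{equation}
In part (a), let $\kappa_2\to\infty$. Then $\omega_2\to0$, while $\omega_1$ is bounded away from $0$ and $N_r\le v_j\le P+N_r$. Hence \eqref{eq:crit} holds for large $\kappa_2$, and $\mathcal P<P_r$ for small $t>0$. A slight increase of $\sigma_1$ and $d_1$ now raises all four quantities in \eqref{eq:lam} and keeps $\mathcal P<P_r$. This proves (a).

For (b), we show in Appendix \ref{app:lattice} that lattice decoding lets us replace $q$ by $0$ in the limit $N_r\to0$. Then \eqref{eq:der} is negative for all $\kappa_1<\kappa_2$.
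\end{IEEEproof}

\begin{example}
The first example of \cite{SMP} has $N_r=1$, $N_d=2$, $P_1=6$ and $P_2=P_r=4$. Here $a^*=1$, and the sum-capacity is $C(9)$. For $\kappa_2=3$ we get $\kappa_1\approx0.229$, $v_1\approx6.80$ and $v_2\approx9.36$. The two sides of \eqref{eq:crit} are about $3.83$ and $2.34$. Thus the DF boundary point with $R_1\approx C(5.80)$ and $R_1+R_2\approx C(8.36)$ is interior to $\cC$. By Theorem \ref{th:cut}, $\cR_{DF}\subsetneq\cC\subsetneq\cR_{OB}$ for this channel.
\end{example}

\section{Concluding Remarks}\label{sec:end}

We have determined the sum-capacity of every degraded Gaussian MARC, and we have identified exactly the channels on which the cutset region is achievable. For $K\ge2$ and $P_r\le\mu(P-P_{\min})$, the capacity region lies strictly between the DF and cutset regions at every SNR. Thus neither half of the single-source capacity theorem for degraded channels extends to several sources.

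We have not determined the capacity region outside the bottleneck class, and Theorem \ref{th:cut} does not quantify the gap to the cutset bound. For DF, one range remains. If $\mu(P-P_{\min})<P_r<\mu P$, we have proved that DF is suboptimal at high SNR, and at any SNR at which \eqref{eq:crit} can be met. We do not know whether DF achieves the capacity region in the rest of this range.

\appendices

\section{Mutual Information in Gaussian Noise}\label{app:J}

For random vectors in $\mathbb R^n$ or $\mathbb R^{2n}$, write $\langle A,B\rangle=\frac1nE[A^TB]$ and $\|A\|^2=\langle A,A\rangle$. The letters $G,G'$ denote standard Gaussian vectors independent of everything else. Define
\[
J(A|U)=\tfrac1nI(A;A+G|U).
\]
This is unchanged if a function of $U$ is added to $A$, and it does not increase under further conditioning. It is at most $\|A\|^2/2$, and at most $C(\|A\|^2)$ if $A\in\mathbb R^n$. Mutual information is increasing and concave in the SNR \cite{GSV}, so
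\begin{equation}\label{eq:scale}
J(tA|U)\le\max(1,t^2)\,J(A|U).
\end{equation}

\begin{lemma}\label{lem:tri}
$\sqrt{J(A+B|U)}\le\sqrt{J(A|U)}+\sqrt{J(B|U)}$.
\end{lemma}
\begin{IEEEproof}
For $0<\eta<1$, the sum of $A+\sqrt\eta\,G$ and $B+\sqrt{1-\eta}\,G'$ is $A+B$ in standard Gaussian noise. Data processing and \eqref{eq:scale} give $J(A+B|U)\le J(A|U)/\eta+J(B|U)/(1-\eta)$. Now optimize over $\eta$.
\end{IEEEproof}

\begin{lemma}\label{lem:conc}
Let $A,B\in\mathbb R^n$ be bounded, and let $\phi(t)=J\big((\sqrt t\,A,\sqrt{1-t}\,B)\,|\,U\big)$. Then $e^{2\phi}$ is concave on $[0,1]$.
\end{lemma}
\begin{IEEEproof}
Consider a Gaussian channel with input $\xi$ and SNR $\lambda_i$ in coordinate $i$, and let $\Sigma$ be the conditional covariance of $\xi$ given the output. The mutual information satisfies $\partial I/\partial\lambda_i=\frac12E\Sigma_{ii}$ and $\partial^2I/\partial\lambda_i\partial\lambda_j=-\frac12E\Sigma_{ij}^2$ \cite{GSV,PP}. Apply this to $\xi=(A,B)$, conditionally on $U$. With $M=\Sigma^{1/2}\,\mathrm{diag}(I_n,-I_n)\,\Sigma^{1/2}$, we get
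\[
\phi'=\frac1{2n}E\,\mathrm{tr}\,M,\qquad\phi''=-\frac1{2n}E\,\mathrm{tr}\,M^2 .
\]
The matrix $M$ has at most $n$ positive and at most $n$ negative eigenvalues. Hence $(\mathrm{tr}\,M)^2\le n\,\mathrm{tr}\,M^2$, and $\phi''\le-2(\phi')^2$ on $(0,1)$. The claim follows by continuity at the endpoints.
\end{IEEEproof}

\section{Proof of Theorem \ref{th:face}}\label{app:face}

Take a sequence of codes achieving $(R_1,R_2)$. All signals now denote vectors of length $n$, and we write $W=(W_1,W_2)$, $X=X_1+X_2$ and $Z=Z_r$. The vector $X_r$ is a function of $(W,Z)$. For $\cT\subseteq\{1,2\}$, let $U_\cT=E[X_r|W_\cT,Z]$, and abbreviate $U_{\{k\}}$ to $U_k$. Passing to a subsequence, we may assume that the limits
\[
c_k=\lim\langle X_k,X_r\rangle,\qquad b_k=\lim\|U_k\|^2,\qquad b_0=\lim\|U_\emptyset\|^2
\]
exist. Put $c=c_1+c_2$ and $\theta=c/P_r$.

\subsection{Consequences of sum-rate optimality}

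Fano's inequality and degradedness give
\begin{equation}\label{eq:fano}
nR_\cS-o(n)\le I(W_\cS;Y_d|W_{\cS^c})\le I(W_\cS;Y_r|W_{\cS^c}).
\end{equation}
By causality, $h(Y_r)\le\sum_ih(Y_{r,i}-\theta X_{r,i})$. Also by causality, $\Pi=h(Y_d|W)-h(Z_d)$ is nonnegative. The maximum entropy bound therefore gives
\[
C^*\le C\left(\frac{P-c^2/P_r}{N_r}\right),\qquad
C^*\le C\left(\frac{P+P_r+2c}{N_d}\right)-\limsup\frac\Pi n .
\]
By \eqref{eq:balance}, these force $c=c^*$ and $\Pi=o(n)$. In particular $\theta>0$. Moreover, with $v=\sigma^*+N_r$,
\begin{equation}\label{eq:white}
\|Y_r-\theta X_r\|^2\le v+o(1),\qquad h(Y_r)\ge\tfrac n2\log(2\pi ev)-o(n).
\end{equation}

\subsection{The relay forwards essentially no noise}

\begin{lemma}\label{lem:noise}
$J(X_r|W)\to0$, and $J(U_\cT|W_\cT)\to0$ for every $\cT$.
\end{lemma}
\begin{IEEEproof}
Split $Z_\Delta=Z'+Z''$ into independent Gaussian parts of variance $s=N_\Delta/2$, and let $\Psi=X_r+Z''$. Since $Y_d^{i-1}$ is a function of $(W,Z+Z',\Psi^{i-1})$,
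\begin{align*}
I(\Psi;Z|W,Z+Z')&=h(\Psi|W,Z+Z')-h(Z'')\\
&\le\sum_iI(X_{r,i};X_{r,i}+Z_i''|W,Y_d^{i-1})\\
&\le\frac{N_d}s\sum_iI(X_{r,i};X_{r,i}+Z_{d,i}|W,Y_d^{i-1})=\frac{N_d}s\,\Pi .
\end{align*}
The last inequality is \eqref{eq:scale}. Next, put $I_0=I(\Psi;Z|W)$, $I_1=I(\Psi;Z+Z'|W)$ and $\rho=N_r/(N_r+s)$. The conditional entropy power inequality and convexity give
\[
e^{-2I_1/n}\ge\rho e^{-2I_0/n}+1-\rho\ge e^{-2\rho I_0/n},
\]
so $I_1\le\rho I_0$. Since $I_0-I_1=I(\Psi;Z|W,Z+Z')=o(n)$, we obtain $I_0=o(n)$. But $I_0=nJ(X_r/\sqrt s\,|W)$, and the first claim follows from \eqref{eq:scale}.

For the second claim, draw $L$ independent copies of $W_{\cT^c}$. Let $\bar X$ be the average of the $L$ relay signals that they produce with the same $(W_\cT,Z)$. Let $\bar W$ collect $W_\cT$ and all the copies. For fixed $L$, the first claim and Lemma \ref{lem:tri} give $J(\bar X|\bar W)\to0$. Also $\|\bar X-U_\cT\|^2\le P_r/L$. Hence $J(U_\cT|W_\cT)=J(U_\cT|\bar W)\le P_r/(2L)+o(1)$, and $L$ is arbitrary.
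\end{IEEEproof}

\begin{lemma}\label{lem:dec}
Let $A=\psi(W,X_r)$, where $\|A\|=O(1)$ and $\psi$ is Lipschitz in $X_r$, uniformly in $W$ and $n$. Let $B$ be a linear map of bounded norm, and let $\tilde Z$ be a copy of $Z$ independent of everything else. Then
\[
J(A+BZ|W_\cT)=J(A+B\tilde Z|W_\cT)+o(1).
\]
\end{lemma}
\begin{IEEEproof}
By Lemma \ref{lem:noise} and \eqref{eq:scale}, there are $t_n\to\infty$ with $J(t_nX_r|W)\to0$. Then $\Phi=X_r+G/t_n$ satisfies $\|\Phi-X_r\|\to0$ and $I(Z;W,\Phi)=o(n)$.

Talagrand's inequality \cite{Tal} states that any law $Q$ on $\mathbb R^n$ can be coupled to $\gamma=\mathcal N(0,N_rI_n)$ with mean squared distance at most $2N_rD(Q\|\gamma)$. Apply it to the conditional law of $Z$ given $(W,\Phi)$. We obtain $Z^*\sim\gamma$, independent of $(W,\Phi)$, with $\|Z-Z^*\|\to0$.

Thus $A+BZ$ is within $o(1)$ in norm of $\psi(W,\Phi)+BZ^*$. Jointly with $W$, the latter has the law of $\psi(W,\Phi)+B\tilde Z$, which is within $o(1)$ of $A+B\tilde Z$. Lemma \ref{lem:tri} completes the proof.
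\end{IEEEproof}

\subsection{The rate bounds}

Let $\cT=\cS^c$. We have $h(Y_d|W_\cT)=h(Z_\Delta)+nJ\big((X+X_r+Z)/\sqrt{N_\Delta}\,|W_\cT\big)$. By Lemma \ref{lem:dec}, we may replace $Z$ by $\tilde Z$ here at a cost of $o(n)$. Since $h(Y_d|W)\ge h(Z_d)$, \eqref{eq:fano} yields
\begin{equation}\label{eq:ideal}
R_\cS\le J\Big(\Big(\sum_{k\in\cS}X_k+X_r\Big)\Big/\sqrt{N_d}\;\Big|\;W_\cT\Big)+o(1).
\end{equation}
By Lemmas \ref{lem:tri} and \ref{lem:noise}, we may subtract $U_\cT$ from $X_r$ in \eqref{eq:ideal}. The vector $U_\cT$ is an orthogonal projection of $X_r$, and it is independent of $X_\cS$. Therefore
\[
R_\cS\le C\left(\frac{P_\cS+2c_\cS+P_r-\lim\|U_\cT\|^2}{N_d}\right).
\]
For $\cS=\{k\}$, this is the second bound in \eqref{eq:face}. For $\cS=\{1,2\}$, it gives $b_0=0$ by \eqref{eq:balance}. The vectors $U_1$ and $U_2$ are independent given $Z$, so
\[
0\le\|X_r-U_1-U_2+U_\emptyset\|^2=\|X_r\|^2-\|U_1\|^2-\|U_2\|^2+\|U_\emptyset\|^2 .
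\]
Hence $b_1+b_2\le P_r$.

Finally, $\langle X_k,U_k\rangle=\langle X_k,X_r\rangle$, which gives $c_k^2\le P_kb_k$. The entry $U_{k,i}$ is obtained by averaging a function of $(X_1+X_2+Z)^{i-1}$ over the other message. It is therefore a function of $(X_k+Z)^{i-1}$. For any $\lambda$, \eqref{eq:fano} now gives
\[
nR_k-o(n)\le h(X_k+Z)-h(Z)\le nC\left(\|X_k-\lambda U_k\|^2/N_r\right).
\]
The choice $\lambda=c_k/b_k$ gives the first bound in \eqref{eq:face}.

\section{Proof of Theorem \ref{th:corner}}\label{app:corner}

We keep the notation of Appendix \ref{app:face}. Put $s_1=P_1/N_r$, and suppose that $R_1=C(s_1)$. We will show that $J(X_r|W_2)\to0$. Then \eqref{eq:ideal} and Lemma \ref{lem:tri} give $R_1\le C(P_1/N_d)$, a contradiction.

Fix $\tau>0$ and let $F_i=\sin(\tau X_{r,i})/\tau$. For $0<\epsilon\le1$, let $\tilde Y=Y_r+\sqrt{\epsilon N_r}\,G'$.

\emph{Step 1: $F$ can be estimated from $\tilde Y$.} Since $I(X;\tilde Y)\le I(X;Y_r)$, we have $h(\tilde Y)\le h(Y_r)+n\epsilon/2$. Also $h(\tilde Y_i|\tilde Y^{i-1},Y_r^{i-1})=h(\tilde Y_i|Y_r^{i-1})\ge h(Y_{r,i}|Y_r^{i-1})$. Hence
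\[
\sum_iI(\tilde Y_i;Y_r^{i-1}|\tilde Y^{i-1})\le n\epsilon/2 .
\]
Let $m_i$ and $\tilde m_i$ be the conditional means of $\sin(\tau\tilde Y_i/\theta)$ given $(Y_r^{i-1},\tilde Y^{i-1})$ and given $\tilde Y^{i-1}$, respectively. Pinsker's inequality gives $\|m-\tilde m\|^2\le\epsilon$.

By \eqref{eq:white}, the relative entropy of the conditional law of $Y_{r,i}-\theta X_{r,i}$ given $Y_r^{i-1}$, with respect to $\mathcal N(0,v)$, tends to $0$ on average. A second use of Pinsker's inequality gives
\[
\|m-\lambda\tau F\|\to0,\qquad\lambda=\exp\left(-\tau^2(v+\epsilon N_r)/(2\theta^2)\right).
\]
So $\|F-\tilde m/(\lambda\tau)\|^2\le K_\tau\epsilon+o(1)$, where $K_\tau$ does not depend on $\epsilon$ or $n$. Since $\tilde m$ is a function of $\tilde Y$, it follows for $u\ge0$ that
\begin{equation}\label{eq:est}
2J(\sqrt u\,F|\tilde Y,W_2)\le uK_\tau\epsilon+o(1).
\end{equation}

\emph{Step 2: $F$ carries no information given $W_2$.} Define
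\[
j(t,u)=J\big((\sqrt{t/N_r}\,X_1,\sqrt u\,F)\,|\,W_2\big),
\]
and take $t=1/(1+\epsilon)$ and $u=1-t$. Apply Lemma \ref{lem:dec} to the vector $((X+Z)/\sqrt{\epsilon N_r},\sqrt u\,F)$. It shows that replacing $Z$ by $\tilde Z$ in $\tilde Y$ changes $h(\tilde Y,\sqrt u\,F+G|W_2)$ by $o(n)$. The replacement does not change $h(\tilde Y|W_2)$. Thus
\[
j(t,u)-j(t,0)=J(\sqrt u\,F|\tilde Y,W_2)+o(1).
\]
Combining this with \eqref{eq:est} and $j(t,0)\le C(ts_1)$, we get
\[
e^{2j(t,u)}\le(1+ts_1)e^{uK_\tau\epsilon}+o(1).
\]
On the other hand, $j(1,0)\ge C(s_1)-o(1)$ by \eqref{eq:fano}. Lemma \ref{lem:conc} therefore gives
\[
e^{2j(t,u)}\ge u\,e^{2j(0,1)}+t(1+s_1)-o(1).
\]
Subtract $1+ts_1$ from both bounds and divide by $u$. This yields
\[
\limsup_{n}\left(e^{2j(0,1)}-1\right)\le(1+s_1)\,\frac{e^{uK_\tau\epsilon}-1}{u}.
\]
The right side tends to $0$ with $\epsilon$. Hence $J(F|W_2)=j(0,1)\to0$ for every $\tau$.

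\emph{Step 3: From $F$ to $X_r$.} Write $X_r-F=A+B$, where $A$ keeps the coordinates with $|X_{r,i}|\le L$ and $B$ keeps the others. Then $\|A\|\le\tau^2L^3/6$ and $\|B\|^2\le4P_r$. The expected fraction $p$ of nonzero coordinates of $B$ is at most $P_r/L^2$. Revealing their positions and using Jensen's inequality gives
\[
J(B|W_2)\le H_2(p)+p\,C(4P_r/p),
\]
where $H_2$ is the binary entropy function. This tends to $0$ as $L\to\infty$, uniformly in $n$ and $\tau$. Choose $L$ large and then $\tau$ small. By Lemma \ref{lem:tri} and Step 2, $J(X_r|W_2)\to0$.

\section{Proof of Theorem \ref{th:beat}(b)}\label{app:lattice}

The base parameters in the proof of Theorem \ref{th:beat} do not depend on $N_r$. Repeat Step 3 of that proof with $N_r=N_d=0$ in $v_j$ and $w_j$, and with $q=0$. Then $\chi=0$, and \eqref{eq:der} is negative. We obtain $\delta>0$ and parameters, independent of $N_r$, for which $\mathcal P<P_r$ and each quantity in \eqref{eq:lam} exceeds its base value by a factor greater than $e^{8\delta}$. By continuity, we may also keep the source powers strictly below $P_k$. We call \eqref{eq:scheme}, with these parameters and no noise, the \emph{noiseless model}. Below, $o(1)$ refers to $N_r\to0$.

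There are lattices that are simultaneously good for covering and for coding over the Gaussian channel \cite{ELZ}. Consequently we can choose a lattice of dimension $m=m(N_r)\to\infty$, with nearest-point map $Q$ and cell volume $\mathrm{vol}$, such that the covering radius is at most $2\sqrt{mN_r}$ and
\[
\tfrac1m\log\mathrm{vol}=\tfrac12\log(2\pi eN_r)+o(1),\qquad p=\Pr[Q(Z)\ne0]=o(1),
\]
where $Z\sim\mathcal N(0,N_rI_m)$. Put $D=Q(Z)$. Since $|D|\le2|Z|$, we have $E|D|^2\le4mN_r$. To bound the entropy of $D$, condition on $D\ne0$, add a vector uniform on the Voronoi cell, and use the maximum entropy bound. This gives
\begin{equation}\label{eq:HD}
H(D)\le\log2+\tfrac12pm\left(\log(8/p)+o(1)\right)=m\,o(1).
\end{equation}

Now use \eqref{eq:scheme} with each entry replaced by a block of $m$ independent copies, and make two changes. Source $k$ sends $\hat T_k=Q(T_k^{(1)})$ in place of $T_k^{(1)}$. The relay applies $Q$ to the term in square brackets, and so forwards $g(\hat T_1+\hat T_2+D)$, with $D=Q(Z_r^{(1)})$. Every signal differs from that of the noiseless model by $O(\sqrt{N_r})$ in root mean square per coordinate. In particular, the power constraints hold for small $N_r$.

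We use the following estimate. For a Gaussian vector $T$ and an observation $Y$, we have $I(T;Y)\ge h(T)-h(T-\ell(Y))$, where $\ell$ is the optimal linear estimator of the noiseless model. Bound the last entropy by the error covariance. It follows that $I(T;Y)/m$ is at least its noiseless value minus $o(1)$ when that value is finite, and that it tends to infinity when $Y$ determines $T$ in the noiseless model. We now bound the terms of Proposition \ref{prop:df}.

\emph{Relay.} Since $Q(\hat T_1+Z)=\hat T_1+D$, we have
\[
I(\hat T_1;\hat T_1+Z)\ge H(\hat T_1)-H(D)\ge h(T_1^{(1)})-\log\mathrm{vol}-H(D).
\]
The second block of source $1$ is Gaussian and independent of the first. By \eqref{eq:HD}, the bound on $R_1$ per channel use is at least $\frac14\log(\Lambda_{r,1}/N_r^2)-o(1)$. The bound on $R_1+R_2$ exceeds it by $\frac1{2m}I(T_2;Y_r|V_1,V_2)$. By the estimate, this term is at least $\frac14\log(\Lambda_{r,2}/\Lambda_{r,1})-o(1)$. The bound on $R_2$ tends to infinity, again by the estimate.

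\emph{Destination.} Given all inputs, the entropy of $Y_d$ is at most $h(Z_d)+H(D)$. Moreover,
\[
h(Y_d|X_{\cS^c},V_{\cS^c})\ge I(T_\cS;Y_d|X_{\cS^c},V_{\cS^c})+h\Big(\sum_{k\in\cS}\sqrt{d_k-\sigma_k}\,V_k\Big).
\]
By the estimate, the right side is at least the corresponding entropy in the noiseless model minus $m\,o(1)$. Thus the bounds on $R_1$ and $R_1+R_2$ are at least $\frac14\log(\Lambda_{d,j}/N_d^2)-o(1)$ for $j=1,2$, and the bound on $R_2$ tends to infinity.

At both receivers, the bounds on $R_1$ and $R_1+R_2$ exceed $R_1^0$ and $R_1^0+R_2^0$ by at least $2\delta-o(1)$. The rate $R_2^0$ stays bounded. Hence $(R_1^0+\delta,R_2^0)$ is achievable for all small $N_r$. By Step 1 of the proof of Theorem \ref{th:beat}, its $\ell_1$-distance from $\cR_{DF}$ is at least $\delta$.

\end{document}
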